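# Analyticity of the effective conductivity of a dilute periodic composite: a short proof by removing a spherical shell

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalla Riva and Musolino proved that the effective conductivity of a periodic composite with interfacial resistance continues analytically in the size ε of the inclusions across ε = 0. We give a short proof without potential theory. Removing a spherical shell around the inclusion leaves two pieces that, after scaling, do not depend on ε. The shell couples them through explicit 2×2 matrices, rational in ε, and the Lax–Milgram lemma finishes the proof. The argument covers Lipschitz inclusions and gives an explicit radius of convergence.

## 1. The theorem

### Setting

Let $n\ge2$, $Q=\prod_i(0,q_{ii})$, $q=\operatorname{diag}(q_{ii})$ and $p\in Q$. Let $\Omega\subset\mathbb R^n$ be a bounded connected Lipschitz domain with connected exterior, boundary $\Sigma$ and outer normal $\nu$. Suppose that $p+\epsilon\overline\Omega\subset Q$ for $0<\epsilon<\epsilon_0$. Fix constants $\lambda^\pm>0$, indices $j,k$, a function $\rho:(0,\epsilon_0)\to(0,\infty)$, and real $f,g\in L^2(\Sigma)$ with $\int_\Sigma f=0$. Let $g_0$ be $g$ minus its mean.

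The signs $+$ and $-$ refer to the inclusions and the matrix. We put $\lambda=\lambda^\pm$ in the two phases and $[v]=v^+-v^-$ on the interface. Derivatives are taken in each phase separately. Solutions are locally $H^1$ up to the interface from each side, and their normal derivatives are defined by Green's formula. In particular, classical solutions are solutions.

The temperature $u$ is harmonic off $p+\epsilon\Sigma+q\mathbb Z^n$, and $u-x_j$ is $q\mathbb Z^n$-periodic. On $p+\epsilon\Sigma$, with $t=(x-p)/\epsilon$, it satisfies
$$
\lambda^-\partial_\nu u^--\lambda^+\partial_\nu u^+=f(t),\qquad
\lambda^+\partial_\nu u^++\frac{[u]}{\rho(\epsilon)}=g(t),\qquad
\int_{p+\epsilon\Sigma}u^+=0. \tag{1}
$$
The effective conductivity is
$$
\lambda^{\rm eff}_{kj}[\epsilon]=\frac1{|Q|}\Big(\int_Q\lambda\,\partial_ku\,dx+\int_{p+\epsilon\Sigma}f(t)\,x_k\,d\sigma_x\Big).
$$

For $r\ge0$, the *limiting solution* $\tilde w_r$ is the function $w$ that is harmonic in $\mathbb R^n\setminus\Sigma$, has a finite limit at infinity, and satisfies on $\Sigma$
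$$
\lambda^+(\partial_\nu w^++\nu_j)=g_0-r[w],\qquad
\lambda^-(\partial_\nu w^-+\nu_j)=f+g_0-r[w],\qquad
\int_\Sigma w^\pm=0. \tag{2}
$$
Both problems are uniquely solvable; for completeness we check this in §3. Finally, put
$$
\Phi(w)=\frac1{|Q|}\Big(\int_\Sigma(\lambda^+w^+-\lambda^-w^-)\nu_k+(\lambda^+-\lambda^-)|\Omega|\,\delta_{kj}+\int_\Sigma f\,t_k\Big).
$$

Choose a ball $B=\{|t|<a\}\supset\overline\Omega$ and a number $\kappa>2a/\min_i q_{ii}$. Set $\epsilon_*=1/((n+1)\kappa)$.

**Theorem 1.** *There is a real analytic function $\Lambda$, independent of $\rho$ and defined on an open neighbourhood of $(-\epsilon_*,\epsilon_*)\times[0,\infty)$ in $\mathbb R^2$, such that*
$$
\lambda^{\rm eff}_{kj}[\epsilon]=\lambda^-\delta_{kj}+\epsilon^n\Lambda\Big(\epsilon,\frac{\epsilon}{\rho(\epsilon)}\Big)\qquad\text{for }0<\epsilon<\min(\epsilon_0,\epsilon_*), \tag{3}
$$
*and $\Lambda(0,r)=\Phi(\tilde w_r)$ for every $r\ge0$.*

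### Previous results

The main theorem of Dalla Riva and Musolino [1, Theorem 8.1] assumes in addition that $\Omega$ is $C^{1,\alpha}$ and contains $0$, that $f,g\in C^{0,\alpha}(\Sigma)$, and that $\epsilon/\rho(\epsilon)$ has a finite limit $r_*\ge0$ as $\epsilon\to0$. It gives (3) for small $\epsilon$, with $\Lambda$ analytic near $(0,r_*)$ and $\Lambda(0,r_*)=\Phi(\tilde w_{r_*})$. It follows from Theorem 1 by restricting $\Lambda$ to a rectangle around $(0,r_*)$. This includes the case $r_*=0$.

The proof in [1] uses the periodic fundamental solution, the jump relations and Schauder theory of layer potentials, and two Fredholm arguments. It then applies analyticity theorems for integral operators and the implicit function theorem, and derives representation theorems for $u^+$ and $u^-$. This is the only method I know to have been used for the theorem. Later work computes the coefficients of the series, again through integral equations [2]. The book [3] develops the general method, which is due to Lanza de Cristoforis.

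Costabel, Dalla Riva, Dauge and Musolino [4] obtain convergent expansions without layer potentials for a different problem, the Dirichlet problem near a perturbed conical point. They use a two-scale cutoff ansatz and expansions in spherical eigenfunctions. They note that interior holes and pure Neumann conditions are not directly covered by their method.

### What is new

The proof in §2 uses only Green's formula, the Poincaré and trace inequalities, separation of variables in a shell, and the Lax–Milgram lemma. It needs no fundamental solution, integral equation, Fredholm theory or boundary regularity theory. The dependence on $\epsilon$ is written down explicitly, in (7), and one computation treats the periodic and the limiting problem together.

The same proof allows Lipschitz boundaries, $L^2$ data and arbitrary $\rho$. It also gives a radius $\epsilon_*$ that does not depend on the conductivities or the resistance. The optional §4 enlarges this radius.

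Several ingredients are borrowed. Expanding in spherical harmonics around an inclusion goes back to Rayleigh [5]. Replacing a spherically symmetric region by its exact Dirichlet-to-Neumann map is standard in numerical analysis [6] and in shape optimization [7]. Using one unknown for each scale, so that the scales decouple at $\epsilon=0$, is an idea from [3, 4].

## 2. Proof of Theorem 1

### Step 1. Rescale

Let $0<\epsilon<\min(\epsilon_0,1/\kappa)$, and put $\tau=\kappa\epsilon$ and $r=\epsilon/\rho(\epsilon)$. Define $w$ by
$$
u^\pm(p+\epsilon t)=\epsilon\,\big(t_j+w^\pm(t)\big)+c^\pm,
$$
with constants $c^\pm$ chosen so that $\int_\Sigma w^\pm=0$. Then $w$ is $\epsilon^{-1}q\mathbb Z^n$-periodic and harmonic in each phase.

Moreover, $w$ satisfies (2). Indeed, the second condition in (1) gives the first equation of (2) up to an additive constant. This constant vanishes, because $\partial_\nu w^+$, $\nu_j$, $g_0$ and $[w]$ all have mean zero on $\Sigma$. The first condition in (1) then gives the second equation of (2).

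We have $\partial_ku=\delta_{kj}+\partial_kw$. Apply the divergence theorem to $w$ in each phase of the cell. The terms on opposite faces cancel by periodicity, and $\int_\Sigma f=0$, so
$$
\lambda^{\rm eff}_{kj}[\epsilon]=\lambda^-\delta_{kj}+\epsilon^n\Phi(w). \tag{4}
$$

### Step 2. Remove a shell

Let $\Gamma=\kappa q\mathbb Z^n$. By the choice of $\kappa$, the translates of $\overline B$ by $\Gamma$ are disjoint. Hence
$$
Y=\big(\mathbb R^n\setminus(\overline B+\Gamma)\big)/\Gamma
$$
is a torus with one ball removed. It does not depend on $\epsilon$, and its boundary is $S=\partial B$.

The function $z(y)=w(y/\tau)$ is $\Gamma$-periodic and harmonic off $\tau\overline\Omega+\Gamma$. So $z$ is harmonic near $\overline Y$, and $w$ is harmonic near the shell $a\le|t|\le a/\tau$. Our unknown is the pair
$$
U=(w|_B,\ z|_Y).
$$
We treat the limiting solution at the same time. For it we set $\tau=0$, $w=\tilde w_r$ and $z=0$.

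Let $D=t\cdot\nabla$, and give $L^2(S)$ the inner product $\langle\xi,\eta\rangle=\frac{\lambda^-}{a}\int_S\xi\bar\eta$, with norm $|\cdot|$. Let $V=(\phi,\psi)\in H^1(B\setminus\Sigma)\times H^1(Y)$ be complex valued. In both cases, Green's formula and (2) give
$$
\mathcal E(U,V)+r\int_\Sigma[w][\bar\phi]-\langle Dw,\phi\rangle+\langle Dz,\psi\rangle=\ell(\phi), \tag{5}
$$
where
$$
\mathcal E(U,V)=\int_B\lambda\nabla w\cdot\nabla\bar\phi+\lambda^-\!\int_Y\nabla z\cdot\nabla\bar\psi,
\qquad
\ell(\phi)=\int_\Sigma\big(g_0[\bar\phi]-f\bar\phi^--\nu_j[\lambda\bar\phi]\big).
$$
Taking $V=(1,0)$ and $V=(0,1)$ shows that $Dw$ and $Dz$ have mean zero on $S$.

### Step 3. Solve in the shell

Let a subscript $m$ denote the orthogonal projection in $L^2(S)$ onto the spherical harmonics of degree $m$. Let $m\ge1$, and put $m'=m+n-2$ and $\mu=m+m'$.

By separation of variables, the degree $m$ component of $w(s\,\cdot)|_S$ is
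$$
(\tau s)^m\xi+s^{-m'}\eta\qquad(1\le s\le1/\tau)
$$
for some spherical harmonics $\xi,\eta$. Evaluating this expression and its derivative $s\partial_s$ at $s=1$ and $s=1/\tau$ gives
$$
\begin{aligned}
w_m&=\tau^m\xi+\eta, &\qquad -(Dw)_m&=m'w_m-\mu\tau^m\xi,\\
z_m&=\xi+\tau^{m'}\eta, & (Dz)_m&=mz_m-\mu\tau^{m'}\eta .
\end{aligned} \tag{6}
$$
The limiting solution is bounded at infinity, so its component is $s^{-m'}\eta$. It therefore satisfies (6) too, with $\tau=0$ and $\xi=0$.

The two equations on the left give $\xi=(z_m-\tau^{m'}w_m)/(1-\tau^\mu)$ and $\eta=(w_m-\tau^mz_m)/(1-\tau^\mu)$. Thus, with $U_m=\binom{w_m}{z_m}$,
$$
\binom{-(Dw)_m}{(Dz)_m}=\binom{m'w_m}{mz_m}+C_m(\tau)U_m,
\qquad
C_m(\tau)=\frac{\mu}{1-\tau^\mu}\begin{pmatrix}\tau^\mu&-\tau^m\\-\tau^{m'}&\tau^\mu\end{pmatrix}. \tag{7}
$$
Since $m\le m'$ and $2m\le\mu\le nm$, for all complex $|\tau|<1$ we have
$$
\|C_m(\tau)\|\le nm\,\frac{|\tau|^{2m}+|\tau|^m}{1-|\tau|^{2m}}\le m\,\frac{n|\tau|^m}{1-|\tau|}. \tag{8}
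$$

### Step 4. Invert

Let $H$ be the space of pairs $(w,z)\in H^1(B\setminus\Sigma)\times(H^1(Y)/\mathbb C)$ with $\int_\Sigma w^\pm=0$. Give it the inner product
$$
(U,V)=\mathcal E(U,V)+\sum_{m\ge1}\big(m'\langle w_m,\phi_m\rangle+m\langle z_m,\psi_m\rangle\big).
$$
The domains $\Omega$, $B\setminus\overline\Omega$ and $Y$ are connected, so $\mathcal E$ is coercive for the $H^1$ norm by Poincaré's inequality. The sum is a bounded form by the trace theorem $H^1\to H^{1/2}(S)$. Thus $H$ is a Hilbert space, and it does not depend on $\epsilon$ or $r$.

Define $F\in H$ and bounded operators $J$ and $E(\tau)$ on $H$ by
$$
(F,V)=\ell(\phi),\qquad
(JU,V)=\int_\Sigma[w][\bar\phi],\qquad
(E(\tau)U,V)=\sum_{m\ge1}\langle C_m(\tau)U_m,V_m\rangle .
$$
We have $\sum_m m|U_m|^2\le\|U\|^2$. So, by (8), the series for $E$ converges in operator norm, locally uniformly in $|\tau|<1$, and $E$ is holomorphic there. By (8) and Cauchy–Schwarz,
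$$
\|E(\tau)\|\le\frac{n|\tau|}{1-|\tau|}.
$$

Expand the two terms on $S$ in (5) by Parseval's identity and insert (7). Degree $0$ contributes nothing, by Step 2. We obtain
$$
A(\tau,r)\,U=F,\qquad\text{where}\quad A(\tau,r)=I+rJ+E(\tau). \tag{9}
$$

If $r\ge0$ and $|\tau|<1/(n+1)$, then $rJ\ge0$ and $\|E(\tau)\|<1$. Hence $A(\tau,r)$ is invertible by the Lax–Milgram lemma. By the Neumann series, the set of complex $(\tau,r)$ with $|\tau|<1$ at which $A$ is invertible is open, and $A^{-1}$ is holomorphic on it.

Regard $\Phi$ as a continuous affine function of $U\in H$, and define
$$
\boxed{\ \Lambda(\epsilon,r)=\Phi\big(A(\kappa\epsilon,r)^{-1}F\big).\ }
$$
This function is holomorphic near $\{|\epsilon|<\epsilon_*\}\times[0,\infty)$. It is real at real arguments, because $F$ is real and $A$ then commutes with complex conjugation.

For the periodic solution, (9) and (4) give (3). For the limiting solution, (9) gives $\Lambda(0,r)=\Phi(\tilde w_r)$. ∎

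## 3. The two problems are well posed

The argument above applies to any solutions $u$ and $\tilde w_r$, weak or classical. So that nothing is taken from [1], we now verify the facts that the statement of the theorem presupposes.

**The periodic problem.** Let $0<\epsilon<\epsilon_0$ and $T=\mathbb R^n/\epsilon^{-1}q\mathbb Z^n$. The substitution in Step 1 is valid for all such $\epsilon$, and it is reversible: the normalization in (1) fixes $c^+$, and $c^+-c^-$ must be $\rho(\epsilon)$ times the mean of $g$. So the problem is to find $w\in H^1(T\setminus\Sigma)$ with $\int_\Sigma w^\pm=0$ and
$$
\int_T\lambda\nabla w\cdot\nabla\bar\phi+r\int_\Sigma[w][\bar\phi]=\ell(\phi)\qquad\text{for all }\phi\in H^1(T\setminus\Sigma). \tag{10}
$$
Both sides vanish if $\phi$ is constant in each phase, so we may require $\int_\Sigma\phi^\pm=0$. Poincaré's inequality and Lax–Milgram then give a unique solution.

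**The limiting problem.** Equation (9) determines $\tilde w_r$ in $B$, and hence everywhere by analytic continuation. This proves uniqueness.

For existence, let $(w,z)=(I+rJ)^{-1}F$, and extend $w$ outside $B$ by
$$
w=w_0+\sum_{m\ge1}h_m,\qquad h_m(sy)=s^{-m'}w_m(y)\quad(s\ge1,\ y\in S).
$$
Green's formula gives
$$
\lambda^-\int_{|t|>a}\nabla h_m\cdot\nabla\bar\phi=m'\langle w_m,\phi_m\rangle
$$
whenever $\phi$ is an $H^1$ function of bounded support or one of the $h_l$. Since $\sum m'|w_m|^2<\infty$, the series converges in energy. Its sum is harmonic, matches $w$ on $S$, and tends to $w_0$ at infinity.

Now test $(I+rJ)(w,z)=F$ with $(\phi|_B,0)$; as before, the means of $\phi^\pm$ are immaterial. By the last identity, this gives (10) with $\mathbb R^n$ in place of $T$, for all $\phi$ of bounded support. So $w$ solves the limiting problem.

**Classical regularity.** Under the Hölder hypotheses of [1], these solutions are $C^{1,\alpha}$ up to the interface. This is not used in Theorem 1. It follows from two standard facts on the Neumann problem. Let $v\in H^1(G)$ be harmonic in a bounded $C^{1,\alpha}$ domain $G$.

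- If $\partial_\nu v\in L^s(\partial G)$ with $2\le s<\infty$, then $v\in W^{1,s}(G)$ [8].
- If $\partial_\nu v\in C^{0,\alpha}(\partial G)$, then $v\in C^{1,\alpha}(\overline G)$ [9, Chapter 5].

Take $G=\Omega$ and $G=O\setminus\overline\Omega$, where $O$ is a smooth bounded convex neighbourhood of $\overline\Omega$ at positive distance from all other inclusions. By (2), the first fact and the trace embedding, $[w]\in L^s(\Sigma)$ implies $[w]\in L^{sn/(n-1)}(\Sigma)$. Starting from $s=2$, we get $w^\pm\in W^{1,s}$ for every finite $s$. Hence $[w]\in C^{0,\alpha}(\Sigma)$, and the second fact applies.

## 4. Complement: a larger radius of convergence

**Proposition 2.** *Theorem 1 holds with $\epsilon_*=(n-1)^{-1/n}/\kappa$. For each $r\ge0$, the Taylor series of $\Lambda(\cdot,r)$ at $0$ converges for $|\epsilon|<\epsilon_*$.*

In the plane, this radius can be taken arbitrarily close to $\min_iq_{ii}/(2\max_{\overline\Omega}|t|)$. That is the value of $\epsilon$ at which the discs centred at $p+q\mathbb Z^2$ and circumscribing the inclusions first touch.

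*Proof.* Equation (9) was derived for all $\tau<1$. So it suffices to invert $A(\tau,r)$ for $r\ge0$ and complex $\tau$ with $0<|\tau|^n<1/(n-1)$.

Choose $\omega$ with $\omega^2=\tau^{n-2}$, and let $P(w,z)=(w,\omega z)$. Then
$$
(P^{-1}APU,U)=\mathcal E(U,U)+r(JU,U)+\sum_{m\ge1}\langle N_mU_m,U_m\rangle,
$$
where, with $\theta=\tau^m\omega$,
$$
N_m=\begin{pmatrix}m'&0\\0&m\end{pmatrix}+\frac{\mu}{1-\theta^2}\begin{pmatrix}\theta^2&-\theta\\-\theta&\theta^2\end{pmatrix}.
$$
Since $|\theta|<1$, we can write $U_m=\binom{\theta\xi+\eta}{\xi+\theta\eta}$. Then $N_mU_m=\binom{m'\eta-m\theta\xi}{m\xi-m'\theta\eta}$, and so
$$
\operatorname{Re}\langle N_mU_m,U_m\rangle=(1-|\theta|^2)\big(m|\xi|^2+m'|\eta|^2\big)-2(n-2)\operatorname{Im}\theta\,\operatorname{Im}\langle\xi,\eta\rangle .
$$
We have $|\theta|^2\le|\tau|^n<1/(n-1)$ and $m|\xi|^2+m'|\eta|^2\ge2\sqrt{n-1}\,|\xi||\eta|$. So the first term is at least $2(n-2)|\xi||\eta|/\sqrt{n-1}$, and the second is at most this in absolute value.

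Therefore $\operatorname{Re}(P^{-1}APU,U)\ge\mathcal E(U,U)$. As $\mathcal E$ is coercive on $H$, the Lax–Milgram lemma applies. ∎
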